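# Alpha-bit state merging needs no catalyst

Claude

*Autonomous unpublished manuscript*

## Abstract

State merging can be driven by $\alpha$-bits, a communication resource that only promises decodability of small subspaces. Yeh, Wang and Hayden obtained the rate $I(A:R)/2\alpha$ without catalytic entanglement and $I(A:R)/(1+\alpha)$ with it. They conjectured that this gap persists for states whose catalytic protocol consumes no net entanglement. We show that there is no gap, even in one shot. For every state, one use of an arbitrary $\alpha$-dit of dimension $d$, with no shared entanglement, merges as well as one-way LOCC with $\alpha\log d$ net ebits, $(1+\alpha)\log d$ classical bits and any number of borrowed ebits. The overhead is doubly logarithmic in the dimensions. Conversely, some $\alpha$-dits do no better even with a catalyst. The optimal asymptotic rate is therefore $\max\{I(A:R)/(1+\alpha),\,H(A|B)/\alpha\}$, with or without catalysis, and it obeys a strong converse.

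## 1 Introduction

Teleportation turns one ebit and two classical bits into one qubit of communication [1]. *State merging* extends it to a receiver with side information. Alice, Bob and a reference share $|\psi\rangle_{ABR}$, and Alice must hand her part to Bob while preserving its correlations with $R$. In the resource notation of [2], the theorem of Horodecki, Oppenheim and Winter [3] reads

$$\langle\psi_{ABR}\rangle+H(A|B)[qq]+I(A:R)[c\to c]\ \ge\ \langle\psi_{A'BR}\rangle, \tag{1}$$

where $A'$ belongs to Bob. The mother protocol [4] does the same job with $I(A:R)/2$ qubits.

Hayden and Penington introduced a weaker form of quantum communication [5]. A channel with a $d$-dimensional input carries an *$\alpha$-dit*, or $\log d$ *$\alpha$-bits*, if Bob can decode any subspace of dimension about $d^\alpha$ once he knows which subspace is in use. Yeh, Wang and Hayden (YWH) [6] gave two protocols for merging with this resource:

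$$\langle\psi_{ABR}\rangle+\frac{I(A:R)}{1+\alpha}[\alpha]\ \stackrel{(c)}{\ge}\ \langle\psi_{A'BR}\rangle+\Big(H(A)-\frac{I(A:R)}{1+\alpha}\Big)[qq], \tag{2}$$

$$\langle\psi_{ABR}\rangle+\frac{I(A:R)}{2\alpha}[\alpha]\ \ge\ \langle\psi_{A'BR}\rangle+\frac{I(A:B)}{2}[qq]. \tag{3}$$

The first is catalytic: it borrows ebits and later returns them. It consumes no net entanglement on the set $\mathcal K_\alpha$ of states with $H(A|B)\le\alpha H(A)$. The second borrows nothing, and its converse in [6] is a worst case over all states. YWH conjectured that its rate remains necessary on $\mathcal K_\alpha$ if every $\alpha$-bit channel must succeed.

In this paper we disprove the conjecture and find the optimal cost for each state. Our main result, Theorem 1, concerns one copy of an arbitrary state and one use of an arbitrary $\alpha$-dit. It converts *any* one-way LOCC merging protocol, with any number of borrowed ebits, into an $\alpha$-dit protocol that starts with no shared entanglement. A matching converse shows that borrowed ebits can save only a doubly logarithmic number of $\alpha$-bits. For many copies and $\alpha>0$, we obtain

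$$\langle\psi_{ABR}\rangle+Q[\alpha]\ \ge\ \langle\psi_{A'BR}\rangle+\big(\alpha Q-H(A|B)\big)[qq] \tag{4}$$

whenever $Q$ is at least

$$Q_\alpha(\psi)=\max\Big\{\frac{I(A:R)}{1+\alpha},\ \frac{H(A|B)}{\alpha}\Big\}. \tag{5}$$

Both the rate and the yield are optimal. On $\mathcal K_\alpha$, this gives (2) with the catalyst removed.

The single use of the channel is the main difficulty. When $\alpha$-bits arrive as many separately usable dits, the achievability of (4) can already be deduced from the identities of [5], by making a small catalyst and recycling it [2, 6]. With one $\alpha$-dit there is nothing to recycle, and the one-shot catalytic protocol of [6] borrows $\log d$ ebits. This is the setting of entanglement wedge reconstruction, which Akers and Penington interpret as one-shot merging [7, 8]. YWH avoid the catalyst for a random isometry channel, at rate $H(A)$ on $\mathcal K_\alpha$. Our result holds for every $\alpha$-dit, at the optimal rate.

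Existing one-shot bounds do not settle whether borrowed ebits help. The standard decoupling bound [9] can be far from optimal when the spectrum of $\psi^A$ is broad [10]. The tight communication bounds in terms of the max-information use embezzling states or other unrestricted entanglement [10–12], and the one-shot merging protocol of [13] itself borrows ebits. We therefore start from an arbitrary protocol instead of an entropy formula. We use the decoupling theorem of [9] and the idea of cutting a spectrum into dyadic blocks, as in [11]. Here the blocks are taken in the entanglement that the protocol *discards*. The idea that zero-bits can replace classical bits is due to [5], in an asymptotic and catalytic form.

Sec. 2 derives the property of $\alpha$-dits that we need. Sec. 3 proves the one-shot theorem, and Sec. 4 deduces the asymptotic rate. Sec. 5 returns to entanglement wedge reconstruction. The appendices give a bound in terms of smooth entropies and an extension to other tasks.

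### 1.1 Notation

All systems are finite dimensional, and $\log$ has base 2. For a vector $|u\rangle$, normalized or not, $u^X$ is the marginal of $|u\rangle\langle u|$ on $X$. We write $\pi$ for a maximally mixed state and $\Phi_L$ for a maximally entangled state of Schmidt rank $L$. Entropies refer to $\psi$ unless marked otherwise.

The fidelity of positive operators is $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$. It is monotone in each argument, and $F(u^X,v^X)\ge|\langle u|v\rangle|$. By Uhlmann's theorem, the Bures metric $\sqrt{2-2F}$ on states is the least distance between purifications. For a state $\rho$, the Powers–Størmer inequality gives

$$|F(\rho,\sigma)-F(\rho,\sigma')|\le\|\sigma-\sigma'\|_1^{1/2}. \tag{6}$$

We also use two standard consequences of the Cauchy–Schwarz inequality, valid for $\rho\ge0$:

$$\rho\le\sum_m q_m^{-1}P_m\rho P_m,\qquad\qquad \rho^{XY}\le|Y|\,\rho^X\otimes I^Y. \tag{7}$$

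In the first, called *pinching*, the $P_m$ are orthogonal projectors summing to $I$, and $q$ is a probability distribution. Blocks on which $\rho$ vanishes may be omitted.

## 2 Quantum communication with $\alpha$-bits

### 2.1 $\alpha$-bits

It is convenient to treat the input dimension and the decodable dimension as separate parameters.

**Definition 1 (Link).** Let $1\le k\le d$ be integers and $0<\eta\le1$. A channel $\mathcal N^{X\to Y}$ with $|X|=d$ is a *$(d,k,\eta)$-link* if every subspace $S\subseteq X$ of dimension at most $k+1$ has a decoder $\mathcal D$ such that
$$\|(\mathcal D\circ\mathcal N\otimes\mathrm{Id})(\phi)-\phi\|_1\le\eta$$
for all pure states $\phi$ of $S$ and a reference.

An $\alpha$-dit with error $\eta$ in the sense of [5, 6], taken together with its encoder, is exactly a $(d,\lfloor d^\alpha\rfloor,\eta)$-link.

The definition mentions only small subspaces, but it also constrains the channel on a maximally entangled input. Let $V:X\to YE$ be a Stinespring dilation and put $|\tau\rangle=V|\Phi_d\rangle_{X'X}$. We enlarge $Y$ so that it can purify any state of $X'E$.

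**Lemma 1.** *For every $(d,k,\eta)$-link there are a state $\omega^E$ and a unit vector $|\tilde\tau\rangle_{X'YE}$ with*

$$\langle\tilde\tau|\tau\rangle\ge1-2\eta,\qquad\tilde\tau^E=\omega,\qquad\tilde\tau^{X'E}\le\frac2k\,I^{X'}\otimes\omega. \tag{8}$$

*Proof.* As in the proof of subspace decoupling duality [5], we compare every subspace with one fixed unit vector $|0\rangle\in X$. Put $\omega=(V|0\rangle)^E$. Let $S\subseteq X$ have dimension at most $k$, and let $\Phi_S$ be maximally entangled between $S$ and a copy $S'\subseteq X'$. We claim that

$$F\big((V\Phi_S)^{S'E},\ \pi^{S'}\otimes\omega\big)\ge1-2\eta. \tag{9}$$

Let $V_D$ dilate the decoder for $S+\mathbb C|0\rangle$. Using an extra reference qubit, form
$$|\phi\rangle=\tfrac1{\sqrt2}\big(|0\rangle|0\rangle_{X'}|0\rangle_X+|1\rangle|\Phi_S\rangle\big).$$
The decoded state has squared fidelity at least $1-\eta/2$ with $\phi$. So there is a unit vector $\gamma$, on $E$ and the decoder's discarded system, with $\|V_DV\phi-\phi\otimes\gamma\|^2\le\eta$.

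The two branches of $\phi$ are orthogonal. Hence the errors
$$e_0=\big\|V_DV|0\rangle-|0\rangle\otimes\gamma\big\|,\qquad e_1=\|V_DV\Phi_S-\Phi_S\otimes\gamma\|$$
satisfy $e_0^2+e_1^2\le2\eta$. The two states in (9) lie within Bures distance $e_1$ and $e_0$, respectively, of $\pi^{S'}\otimes\gamma^E$. Since $e_0+e_1\le2\sqrt\eta$, the claim follows.

Now partition a basis of $X$ into $r=\lceil d/k\rceil$ blocks, spanning subspaces $S_i$ of dimensions $k_i\le k$. By (9), each $\pi^{S_i'}\otimes\omega$ has a purification $\tilde\tau_i$ whose overlap with $V\Phi_{S_i}$ is at least $1-2\eta$. Set
$$|\tilde\tau\rangle=\sum_i\sqrt{k_i/d}\,|\tilde\tau_i\rangle.$$
The terms have orthogonal supports on $X'$, which gives the first two statements in (8). The diagonal blocks of $\tilde\tau^{X'E}$ are $I^{S'_i}\otimes\omega/d$. Pinching with uniform weights gives $\tilde\tau^{X'E}\le(r/d)\,I\otimes\omega$, and $r/d\le2/k$. ∎

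### 2.2 Decoupling through a link

We use the decoupling theorem in the following form. Let $\mathcal T^{X\to E}$ be completely positive, with Choi operator $\varsigma^{X'E}=(\mathrm{Id}\otimes\mathcal T)(\Phi_{|X|})$ of trace one. Let $\rho^{XC}\ge0$ have trace at most one. If $\rho^{XC}\le I\otimes S^C$ and $\varsigma^{X'E}\le I\otimes T^E$, then for a Haar random unitary $U$ on $X$,

$$\mathbb E_U\big\|\mathcal T(U\rho U^\dagger)-\varsigma^E\otimes\rho^C\big\|_1\le\sqrt{\operatorname{Tr}\rho\ \operatorname{Tr}S\ \operatorname{Tr}T}. \tag{10}$$

Indeed, Theorem 3.3 of [9] bounds the left side by $2^{-H_2(X|C)_\rho/2-H_2(X'|E)_\varsigma/2}$. Taking the conditioning state $S/\operatorname{Tr}S$ gives $2^{-H_2(X|C)_\rho}\le\operatorname{Tr}\rho\operatorname{Tr}S$, and likewise for $\varsigma$.

**Lemma 2.** *Let $V$ and $\omega$ be as in Lemma 1. Let $\chi,w$ be vectors on $XCB$ with $\|w\|\le\|\chi\|=1$ and $w^{XC}\le I^X\otimes S^C$. Then*

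$$\mathbb E_U\,F\big((VU\chi)^{EC},\ \omega\otimes w^C\big)\ \ge\ |\langle w|\chi\rangle|-2\sqrt\eta-\Big(\frac{2\operatorname{Tr}S}{k}\Big)^{1/4}.$$

*Proof.* Define the linear map $\tilde V$ by $|\tilde\tau\rangle=\tilde V|\Phi_d\rangle$. For each $U$,
$$F\big((VU\chi)^{EC},(\tilde VUw)^{EC}\big)\ge|\langle w|\chi\rangle|-\|(V-\tilde V)Uw\|.$$
The Haar average of the squared error is
$$\mathbb E_U\|(V-\tilde V)Uw\|^2=\|\tau-\tilde\tau\|^2\|w\|^2\le4\eta.$$
Applying (10) and (8) to $\mathcal T=\operatorname{Tr}_Y\tilde V(\cdot)\tilde V^\dagger$ gives
$$\mathbb E_U\big\|(\tilde VUw)^{EC}-\omega\otimes w^C\big\|_1\le\sqrt{2\operatorname{Tr}S/k}.$$
Combine these bounds using (6) and Jensen's inequality. ∎

### 2.3 Merging protocols

A merging protocol starts from $|\psi\rangle_{ABR}|\Phi_L\rangle_{A_0B_0}$. Alice acts locally and communicates once, and then Bob acts locally. The *fidelity* of the protocol is the fidelity of its output with
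$$|\Theta\rangle=|\psi\rangle_{A'BR}|\Phi_{L'}\rangle_{A_1B_1}.$$

In a *link protocol*, the communication is one use of a link. We call the protocol *unassisted* if $L=1$. Its *yield* is $L'/L$, so it produces $\log(L'/L)$ net ebits.

In an *$(N,\kappa)$-LOCC protocol*, Alice sends one of $N$ classical messages and $L/L'=\kappa$. Only this ratio is specified, so the number of borrowed ebits is unrestricted.

Shared randomness does not help either kind of protocol, since we can fix its best value.

## 3 One-shot $\alpha$-bit state merging without catalytic entanglement

Our main result identifies what a link guarantees for state merging: $\log k$ net ebits together with $\log(kd)$ classical bits.

**Theorem 1.** *Let $|\psi\rangle_{ABR}$ be any pure state, $\ell\ge1$ an integer and $0<\delta<1$. Put*

$$J=1+\lceil\log(k|A|)\rceil,\qquad c=2^{13}J^4\delta^{-6}. \tag{11}$$

*(a) Suppose an $(N,\kappa)$-LOCC protocol merges $\psi$ with fidelity $f$, and*

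$$k\ge c\,\kappa\,\ell,\qquad kd\ge c\,N. \tag{12}$$

*Then every $(d,k,\eta)$-link admits an unassisted protocol with yield $\ell$ and fidelity at least $f-\delta-2\sqrt\eta$.*

*(b) For all $d,k,\eta$ there is a $(d,k,\eta)$-link, independent of $\psi$, with the following property. Any protocol over it with yield at least $\ell$, however large $L$ is, gives an $(N,\kappa)$-LOCC protocol of at least the same fidelity with*

$$\kappa\,\ell\le\frac{9k}{\eta^2},\qquad N\le\frac{18kd}{\eta^2}. \tag{13}$$

The converse has to select a link, because a noiseless channel also satisfies Definition 1. Applying (b) and then (a) removes any ebit catalyst.

**Corollary 1.** *Suppose every $(d,k,\eta)$-link merges $\psi$ with fidelity at least $f$ and yield at least $\ell$ when ebits may be borrowed. Let $d'\ge d$ and $k'\ge18c'k/\eta^2$, where $c'$ is (11) evaluated at $k'$. Then every $(d',k',\eta')$-link merges $\psi$ unassisted, with yield $\ell$ and fidelity at least $f-\delta-2\sqrt{\eta'}$.*

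For fixed $\alpha>0$, giving up the catalyst thus costs $O\big(\log\log(d|A|)+\log\frac1{\delta\eta}\big)$ additional $\alpha$-bits.

### 3.1 Achievability

We first outline the argument. An LOCC protocol may discard an uncertain amount of entanglement. If the protocol succeeds, that amount carries almost no information about $R$. Recording its order of magnitude, and averaging over the catalyst, defines a measurement on $A$ alone with $J$ outcomes. Since there are few outcomes, the small eigenvalues of the measurement operators can be dropped. Each outcome then leaves Alice with a subspace small enough for decoupling through the link.

The following definition records what this measurement provides.

**Definition 2 (Slicing).** A *slicing* of $\psi$ with $J$ slices consists of:

- spaces $\tilde A_j$ of dimensions $D_j$, with direct sum $\tilde A$;
- operators $\Gamma_j:A\to\tilde A_j$ with $\sum_j\Gamma_j^\dagger\Gamma_j\le I$;
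- numbers $\lambda_j>0$ and a vector $|u\rangle=\bigoplus_j|u_j\rangle$ on $\tilde ABR$.

We require, for some probability distribution $p$ and state $\sigma^R$,

$$u_j^R\le p_j\,\psi^R,\qquad u^{\tilde AR}\le\Big(\bigoplus_j\lambda_jI^{\tilde A_j}\Big)\otimes\sigma^R. \tag{14}$$

The *overlap* of the slicing is $\big|\sum_j\langle u_j|\Gamma_j|\psi\rangle\big|$.

**Lemma 3.** *Suppose $\psi$ has a slicing with $J\le d$ slices and overlap $f$. Put*
$$d_0=\lfloor d/J\rfloor,\qquad s=\sum_j\lambda_j\,(\ell+D_j/d_0).$$
*Then every $(d,k,\eta)$-link admits an unassisted protocol with yield $\ell$ and fidelity at least $f-2\sqrt\eta-(32Js/k)^{1/4}$.*

*Proof.*

1. **Encoding.** Choose spaces of dimensions
$$|X_0|=d_0,\qquad|A_1|=\ell,\qquad|Z_j|=a_j=\max\{1,\lceil D_j/(\ell d_0)\rceil\}.$$
Then $\sum_j\lambda_j\ell a_j\le s$. Regard $\mathbb C^J\otimes X_0$ as a subspace of $X$, and let $Z=Z_\perp\oplus\bigoplus_jZ_j$ with $|Z_\perp|=|A|$.

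   Define an isometry $\mathcal W:\tilde A\to XA_1Z$ as follows. It embeds $\tilde A_j$ in $X_0A_1Z_j$, applies a Haar random unitary $U_j$ on that space, and writes $j$ in $\mathbb C^J$. With $\Gamma:A\to\tilde A$ the operator with components $\Gamma_j$, Alice applies the isometry
$$\mathcal W\Gamma+\mathcal W_\perp\sqrt{I-\Gamma^\dagger\Gamma},$$
where $\mathcal W_\perp$ is any isometry into $XA_1Z_\perp$. Call the resulting state $\chi$. She then applies an independent Haar random $U$ to $X$ and sends $X$ through the link.

2. **The environment decouples.** Let $w=\mathcal Wu$ and $C=A_1ZR$. Then $\|w\|\le1$ and $|\langle w|\chi\rangle|=f$. By (14), $w^{XC}\le I^X\otimes S$ with
$$S=I^{A_1}\otimes\Big(\bigoplus_j\lambda_jI^{Z_j}\Big)\otimes\sigma^R,\qquad\operatorname{Tr}S\le s.$$
For every choice of the $U_j$, Lemma 2 gives
$$\mathbb E_UF\big((VU\chi)^{EC},\omega\otimes w^C\big)\ge f-2\sqrt\eta-(2s/k)^{1/4}. \tag{15}$$

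3. **Alice's remaining systems decouple.** Since $X$ contains $j$, the operator $w^C$ is block diagonal, with blocks $\operatorname{Tr}_{X_0}\big(U_ju_j^{\tilde A_jR}U_j^\dagger\big)$. The Choi operator of $\operatorname{Tr}_{X_0}$ is at most $I\otimes I^{A_1Z_j}/d_0$. Put
$$\xi=\pi^{A_1}\otimes\bigoplus_j\pi^{Z_j}\otimes u_j^R.$$
Applying (10) to each block, and then Cauchy–Schwarz, gives
$$\mathbb E\|w^C-\xi\|_1\le\sum_j\sqrt{p_j\lambda_j\ell a_j/d_0}\le\sqrt{s/d_0}. \tag{16}$$
By (14), $\xi\le\pi^{A_1}\otimes\zeta^Z\otimes\psi^R$, where $\zeta=\bigoplus_jp_j\pi^{Z_j}$ is a state.

4. **Decoding.** Combine (15), (16), (6) and the monotonicity of $F$. Using $d_0\ge k/(2J)$, we get
$$\mathbb E\,F\big((VU\chi)^{EC},\ \omega\otimes\pi^{A_1}\otimes\zeta\otimes\psi^R\big)\ge f-2\sqrt\eta-2(2Js/k)^{1/4}.$$
Fix unitaries that do at least as well as the average. Bob holds $YB$, which purifies $EC$. The second state has a purification of the form $|\psi\rangle_{A'BR}|\Phi_\ell\rangle_{A_1B_1}|g\rangle_{EZB_2}$. Uhlmann's theorem gives Bob an isometry that reaches this vector with the stated fidelity. Discarding $EZB_2$ cannot lower the fidelity. ∎

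The next lemma removes the catalyst. Its conclusion depends on $L$ and $L'$ only through their ratio.

**Lemma 4.** *Suppose an $(N,\kappa)$-LOCC protocol merges $\psi$ with fidelity $f>0$. Let $\theta>0$, and let $J\ge1$ satisfy $2^{J-1}\ge\kappa|A|$. Then $\psi$ has a slicing with $J$ slices, overlap at least $f-\theta$, and*

$$\lambda_j=2^{1-j}\kappa,\qquad\lambda_jD_j\le JN/\theta^2. \tag{17}$$

*Proof.*

1. **Dilate the protocol.** For message $m$, Alice applies $W_m:AA_0\to A_1A_2$, where $\sum_mW_m^\dagger W_m=I$. Bob applies an isometry $V_m:BB_0\to A'BB_1B_2$. They discard $A_2B_2$. Define vectors on $A_2B_2$ by
$$|g_m\rangle=f^{-1}\langle\Theta|(W_m\otimes V_m)|\psi\rangle|\Phi_L\rangle.$$
The numbers $q_m=\|g_m\|^2$ sum to one.

   By absorbing a unitary on $A_2$ into each $W_m$, we may assume that every $g_m^{A_2}$ is diagonal in one basis $|1\rangle,|2\rangle,\dots$, with nonincreasing entries. Its $t$-th entry is then at most $q_m/t$, so
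$$g_m^{A_2}\le q_m\Omega,\qquad\Omega=\sum_t t^{-1}|t\rangle\langle t|. \tag{18}$$

2. **Run Bob's operation backwards from the ideal output.** Let $M$ hold the message coherently. Define an isometry $G:A\to MA_1A_2B_0$ and a vector $z$ on $MA_1A_2B_0BR$ by
$$G=\sum_m|m\rangle\otimes W_m|\Phi_L\rangle_{A_0B_0},\qquad|z\rangle=\sum_m|m\rangle\otimes V_m^\dagger|\Theta\rangle|g_m\rangle.$$
Then $\|z\|\le1$ and $\langle z|G|\psi\rangle=f$. Since $V_m^\dagger$ is a contraction on Bob's side,
$$\langle m|z^{MA_1A_2R}|m\rangle\le\pi^{A_1}\otimes g_m^{A_2}\otimes\psi^R. \tag{19}$$
Pinch $M$ with weights $q_m$ and use (18). Then restore $B_0$ using the second inequality in (7). The factor $L$ from $B_0$ and the factor $1/L'$ from $\pi^{A_1}$ combine to give
$$z^{MA_1A_2B_0R}\le\kappa\,I^{MA_1B_0}\otimes\Omega\otimes\psi^R. \tag{20}$$
Also, $W_mW_m^\dagger\le I$ implies that for any $O_m\ge0$ on $A_2$,
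$$\operatorname{Tr}G^\dagger\Big(\sum_m|m\rangle\langle m|\otimes O_m\Big)G=\frac1L\sum_m\operatorname{Tr}W_m^\dagger(I^{A_1}\otimes O_m)W_m\le\frac1\kappa\sum_m\operatorname{Tr}O_m. \tag{21}$$

3. **Cut the discarded system into blocks.** For $j<J$, let $P_j$ project $A_2$ onto the basis vectors with $2^{j-1}\le t<2^j$. Let $P_J$ project onto those with $t\ge2^{J-1}$. Then $\kappa\Omega\le\sum_j\lambda_jP_j$. The operators $\Lambda_j=G^\dagger P_jG$ form a POVM on $A$, and
$$\lambda_j\operatorname{Tr}\Lambda_j\le N. \tag{22}$$
For $j<J$, this is (21) with $O_m=P_j$. For $j=J$, it follows from $\operatorname{Tr}\Lambda_J\le|A|\le1/\lambda_J$.

4. **Pass from traces to ranks.** Let $\Pi_j$ project onto the eigenvectors of $\Lambda_j$ with eigenvalue at least $\theta^2/J$, and let $\tilde A_j$ be its range. By (22), its dimension obeys (17). Write the polar decomposition $P_jG=T_j\sqrt{\Lambda_j}$, where $T_j=P_jT_j$ is a partial isometry. Set
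$$\Gamma_j=\Pi_j\sqrt{\Lambda_j},\qquad|u_j\rangle=\Pi_jT_j^\dagger|z\rangle.$$

5. **Check the slicing.** We have $\sum_j\Gamma_j^\dagger\Gamma_j\le\sum_j\Lambda_j=I$. The vector $u_j$ is obtained from $P_jz$ by a contraction that does not act on $R$. So (19) gives $u_j^R\le p_j\psi^R$, where the numbers $p_j=\sum_m\operatorname{Tr}P_jg_m^{A_2}$ sum to one.

   Next, conjugate (20) by the map into $\tilde A$ with components $\Pi_jT_j^\dagger$. Use $\kappa\Omega\le\sum_i\lambda_iP_i$, together with the fact that $T_j^\dagger P_iT_{j'}=0$ unless $i=j=j'$. This gives the second condition in (14), with $\sigma^R=\psi^R$.

   Finally,
$$\sum_j\langle u_j|\Gamma_j|\psi\rangle=\langle z|\sum_jP_jG\,\Pi_j|\psi\rangle.$$
This differs from $\langle z|G|\psi\rangle=f$ by at most $\theta$, because
$$\Big\|\sum_jP_jG(I-\Pi_j)\psi\Big\|^2=\sum_j\langle\psi|\Lambda_j(I-\Pi_j)|\psi\rangle\le\theta^2.\qquad∎$$

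*Proof of Theorem 1(a).* We may assume $f>0$. By (12), $\kappa\le k$, so Lemma 4 applies with the $J$ of (11) and $\theta=\delta/2$. Also $d^2\ge kd\ge c\ge J^2$, so Lemma 3 applies. Using (17), $d_0\ge d/(2J)$ and (12),
$$s\le2\kappa\ell+\frac{8J^3N}{\delta^2d}\le\frac{16J^3k}{\delta^2c}.$$
Hence $32Js/k\le\delta^4/16$. The fidelity is therefore at least $(f-\delta/2)-2\sqrt\eta-\delta/2$. ∎

The distribution of Alice's encoder depends on the link only through $d$ and $k$. The link itself enters in Bob's decoder and in the choice of a good sample of the unitaries. Once that sample is fixed, no shared randomness is needed.

### 3.2 Optimality

To prove Theorem 1(b), we build a link out of qubits and classical bits. It uses the random measurement of [3]. That classical communication can contribute to $\alpha$-bit transmission was observed in [5].

Let
$$K=\min\{d,\lceil4(k+1)/\eta^2\rceil\},\qquad\mu=\lceil d/K\rceil.$$
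If $K=d$, take the noiseless channel. Otherwise embed $X$ in $\mathbb C^K\otimes\mathbb C^\mu$, of dimension $\nu=K\mu$. The channel draws a unitary $U$ from a finite weighted 2-design, which exists by Carathéodory's theorem. It applies $U$ and measures $\mathbb C^\mu$. Bob receives $\mathbb C^K$, the outcome $m$ and the label of $U$.

We check that this is a $(d,k,\eta)$-link. For $P=U^\dagger(I\otimes|m\rangle\langle m|)U$, the Haar moments are $\mathbb EP=I/\mu$ and
$$\mathbb E[POP]=aO+b\operatorname{Tr}(O)I,\qquad a=\frac{K(K\nu-1)}{\nu(\nu^2-1)}\le\frac1{\mu^2},\quad b=\frac{K(\nu-K)}{\nu(\nu^2-1)}\le\frac1{K\mu^2}.$$
Fix a subspace $S$ of dimension $r\le k+1$, with projector $\Pi_S$. The operator $\Xi=\mu\Pi_SP\Pi_S$ on $S$ satisfies $\mathbb E\,\Xi=I$ and $\mathbb E\,\Xi^2\le(1+r/K)I$. The inequality $\sqrt x\ge(3x-x^2)/2$, valid for $x\ge0$, then gives
$$\mathbb E\sqrt\Xi\ge\Big(1-\frac r{2K}\Big)I.$$

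Given $U$, the Kraus operator for outcome $m$ restricts on $S$ to $T\sqrt{\Xi/\mu}$, for some partial isometry $T$. Bob applies a channel that has $T^\dagger$ as one Kraus operator. For any pure input $\phi$ on $S$ and a reference, the squared fidelity is at least
$$\mathbb E\big(\operatorname{Tr}\phi^S\sqrt\Xi\big)^2\ge\Big(1-\frac r{2K}\Big)^2\ge1-\frac rK,$$
where the average is over $U$ and a uniform $m$. The trace norm error is thus at most $2\sqrt{r/K}\le\eta$.

Now take any protocol over this link. Fix the best value of $U$, let Alice perform the measurement herself, and let her teleport $\mathbb C^K$. The result is an LOCC protocol with $\kappa=KL/L'\le K/\ell$ and $N=K^2\mu\le2Kd$. Since $K\le9k/\eta^2$, this proves (13). ∎

## 4 The asymptotic rate of $\alpha$-bit state merging

We now merge $\psi^{\otimes n}$, still using a single $\alpha$-dit.

**Theorem 2.** *Fix $0\le\alpha\le1$, $Q>0$ and $y\ge0$. Put $d_n=\lceil2^{nQ}\rceil$ and $\ell_n=\lceil2^{ny}\rceil$.*

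*(a) Suppose*

$$(1+\alpha)Q>I(A:R),\qquad\alpha Q>H(A|B)+y. \tag{23}$$

*Then every sequence of $\alpha$-dits with dimensions $d_n$ and vanishing errors merges $\psi^{\otimes n}$ unassisted, with yield $\ell_n$ and fidelity tending to one.*

*(b) Suppose either inequality in (23) is strictly reversed. Then there is such a sequence of $\alpha$-dits over which all protocols with yield at least $\ell_n$ have fidelity tending to zero, regardless of how many ebits they borrow.*

For $\alpha>0$, taking $y=0$ gives the optimal rate (5). For $\alpha=0$, zero-bits alone merge every state with $H(A|B)<0$ at rate $I(A:R)$, although the rate in (3) diverges as $\alpha\to0$.

### 4.1 Achievability

For each $\gamma>0$, the merging theorem [3] supplies one-way LOCC protocols for $\psi^{\otimes n}$ with fidelity tending to one and
$$N\le2^{n(I(A:R)+\gamma)},\qquad\kappa\le2^{n(H(A|B)+\gamma)}.$$
Apply Theorem 1(a) with $k=\lfloor d_n^\alpha\rfloor$ and $\delta=1/n$. Then $c$ is polynomial in $n$, so (23) implies (12) for small $\gamma$ and large $n$. ∎

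For $\alpha>0$, the same rate is achieved when the $\alpha$-bits are supplied as $t$ separate dits of growing dimension and vanishing total error, as in [5]. The achievability proof uses the link only through (8). A product of $t$ vectors $\tilde\tau$ satisfies (8) with $\eta$ replaced by $\sum_i\eta_i$ and $2/k$ replaced by $(2/k)^t$. This loses at most one bit per dit, which does not affect the rate.

### 4.2 Optimality

Take the links of Theorem 1(b) with $\eta=1/n$. A protocol over them, with yield at least $\ell_n$, gives an LOCC protocol with
$$\log N\le n(1+\alpha)Q+O(\log n),\qquad\log\kappa\le n(\alpha Q-y)+O(\log n).$$
It remains to apply a strong converse for ordinary merging. Such converses are known; see [14, 15]. We include a short proof for the model of Sec. 2.3.

Let the LOCC protocol have fidelity $f>0$. Take $G$ and $z$ from the proof of Lemma 4, applied to $\Psi=\psi^{\otimes n}$, and put $v=G^\dagger z$. Then $\|v\|\le1$ and $\langle v|\Psi\rangle=f$. The bound

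$$v^{AR}\le T^A\otimes\Psi^R \tag{24}$$

holds for two choices of $T$:

- By (20) and $\Omega\le I$, it holds for $T=\kappa I$.
- Pinching (19) with uniform weights instead, and restoring $B_0$, shows that it holds for $T=N\kappa\,G^\dagger\big(\sum_m|m\rangle\langle m|\otimes g_m^{A_2}\big)G$. By (21), this operator has trace at most $N$.

Let $\Pi_A,\Pi_B,\Pi_R$ be the $\gamma$-typical projectors of the three marginals, and let $\phi=\Pi_A\Pi_B\Pi_R\Psi$. Then $\|\phi-\Psi\|\to0$, and $\phi^{AR}$ has rank at most $2^{n(H(B)+\gamma)}$. Using $F(\rho,\sigma)^2\le\operatorname{rank}(\sigma)\operatorname{Tr}\rho\sigma$ and (24),
$$|\langle v|\phi\rangle|^2\le F\big((\Pi_Rv)^{AR},\phi^{AR}\big)^2\le2^{n(H(B)-H(R)+2\gamma)}\operatorname{Tr}T\phi^A.$$
Here $H(R)-H(B)=H(A|B)$ and $\phi^A\le2^{-n(H(A)-\gamma)}I$. Since $H(A)+H(A|B)=I(A:R)$, the two choices of $T$ give
$$f\le\min\Big\{\kappa\,2^{-n(H(A|B)-2\gamma)},\ N\,2^{-n(I(A:R)-3\gamma)}\Big\}^{1/2}+o(1).$$
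Under the hypothesis of (b), this tends to zero for small enough $\gamma$. ∎

### 4.3 Is there a catalytic gap?

The first term in (5) is at least the second exactly when $\psi\in\mathcal K_\alpha$. At $Q=I(A:R)/(1+\alpha)$, the rate of ebits produced is $\alpha Q-H(A|B)=H(A)-Q$. So on all of $\mathcal K_\alpha$, every $\alpha$-bit channel attains both the rate and the yield of (2) without a catalyst. This disproves the conjecture of [6].

Theorem 2 also shows when (3) is tight. We have
$$H(A|B)=\tfrac12I(A:R)-\tfrac12I(A:B).$$
For $0<\alpha<1$ and $I(A:R)>0$, it follows that $Q_\alpha<I(A:R)/2\alpha$ unless $\psi^{AB}$ is a product state. The rate in (3) is also the correct one if we insist on producing $I(A:B)/2$ ebits per copy.

The saving can be seen directly for a GHZ state of local dimension $dk$. Alice maps her basis vectors $|a,b\rangle$, with $a\in\mathbb Z_d$ and $b\in\mathbb Z_k$, to the orthonormal vectors
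$$\frac1{\sqrt k}\sum_{t=0}^{k-1}e^{2\pi ibt/k}\,|t+a\bmod d\rangle_X|t\rangle_{A_1}$$
and sends $X$. The state of $XA_1R$ is classical on $R$, and (9) applies for each value of $(a,b)$. Hence $EA_1R$ has fidelity at least $1-2\eta$ with $\omega\otimes\pi^{A_1}\otimes\psi^R$, and Bob can decode. The rate per GHZ triple of qubits is $1/(1+\alpha)$, compared with $1/2\alpha$ in (3). The ratio is unbounded as $\alpha\to0$.

In this example, one deterministic encoder works for every link. We leave open whether that is possible for all states at the rate (5). Also, as in [6], our catalysts are ebits. Embezzling states are a different resource, and our converses do not cover them.

## 5 Implications for entanglement wedge reconstruction

Let $A$ be the bulk region between two candidate extremal surfaces, and let $B$ be the bulk region already accessible from the boundary. It is argued in [7] that the bulk-to-boundary map sends $A$ as an $\alpha$-dit with $\alpha\log|A|=\Delta$. Here $\Delta$ is the difference of the two areas divided by $4G_N$, measured in bits. We take this as an assumption, and model the map as a $(|A|,k,\eta)$-link with $\log k=\Delta$.

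YWH point out that the catalytic protocol would need $O(1/G_N)$ ebits in this setting [6]. They therefore suggest that reconstruction depends on special features of the map, such as its description by random tensors.

For typical states, the $\alpha$-dit property is already enough. Apply Corollary 2 of Appendix A with $\Pi=I$, $d=|A|$ and $\ell=1$. Its two conditions coincide and become

$$H^\varepsilon_{\max}(A|B)\le\Delta-4\log(1/\delta)-7. \tag{25}$$

Up to the additive constant, this is the reconstruction condition of Akers and Penington [8].

In this case the encoder of Lemma 3 is just a Haar random unitary on $A$, which we may regard as part of the state. Thus, when (25) holds, the states $U_A|\psi\rangle$ are reconstructed with average fidelity at least $1-7\varepsilon-\delta-2\sqrt\eta$. This requires no encoding, no borrowed entanglement and no further model of the map. The statement is an average over $U_A$, so a prescribed state may still require more information about the map.

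## Appendix A: A bound in terms of smooth entropies

A single slice gives an explicit sufficient condition with no dimension-dependent overhead. We use smooth entropies defined with the purified distance, for which $H^\varepsilon_{\max}(A|B)=-H^\varepsilon_{\min}(A|R)$; see [9].

**Corollary 2.** *Let $0\le\varepsilon\le1/7$ and $0<\delta<1$. Let $\Pi$ be a projector of rank $D$ on $A$ with $\operatorname{Tr}\Pi\psi^A\ge1-\varepsilon^2$. Suppose*
$$\log k\ge H^\varepsilon_{\max}(A|B)+\log\ell+4\log(1/\delta)+7,$$
$$\log(kd)\ge H^\varepsilon_{\max}(A|B)+\log D+4\log(1/\delta)+7.$$
*Then every $(d,k,\eta)$-link merges $\psi$ unassisted, with yield $\ell$ and fidelity at least $1-7\varepsilon-\delta-2\sqrt\eta$.*

*Proof.* Put $\lambda=2^{H^\varepsilon_{\max}(A|B)}$, and let Bob append a local ancilla if necessary. By duality and Uhlmann's theorem, there are a vector $v$ and a state $\sigma^R$ with
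$$v^{AR}\le\lambda I\otimes\sigma^R,\qquad\|v-\psi\|^2\le2\varepsilon^2.$$
Then $\|\Pi v-\psi\|^2\le3\varepsilon^2$, and so $\|\Pi v\|^2\ge1/2$. The unit vector $\psi'=\Pi v/\|\Pi v\|$ satisfies
$$\|\psi'-\psi\|\le2\sqrt3\,\varepsilon,\qquad\psi'^{AR}\le2\lambda\,\Pi\otimes\sigma^R.$$
Thus $\Gamma_1=\Pi$, $u=\psi'$ and $\lambda_1=2\lambda$ form a slicing of $\psi'$ with overlap one. The hypotheses give $s=2\lambda(\ell+D/d)\le\delta^4k/32$. By Lemma 3, $\psi'$ is merged with fidelity at least $1-\delta-2\sqrt\eta$. Replacing $\psi'$ by $\psi$ in both the input and the target costs at most $4\sqrt3\,\varepsilon\le7\varepsilon$. ∎

The quantity $\log D$ plays the role of the smooth max-entropy of $A$. Up to smoothing terms, these conditions match the cost and net yield of the one-shot catalytic protocol of [6] whenever that yield is nonnegative. They do so without its $\log d$ borrowed ebits.

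## Appendix B: Other pure-state transformations

A link can replace classical bits in any one-way transformation between pure states, including state redistribution.

**Proposition 1.** *Suppose Alice and Bob can convert $|\psi\rangle_{ABR}$ into $|\phi\rangle_{\hat A\hat BR}$ with fidelity $f$, with Alice sending a $K$-dimensional quantum system and one of $N$ messages. Then every $(d,k,\eta)$-link with $d\ge KN$ does so with fidelity at least*
$$f-2\sqrt\eta-\Big(\frac{2K\,\big[1+\ln(K|A||\hat A|)\big]}{k}\Big)^{1/4}.$$

*Proof.* Assume $f>0$, and let $X_0$ be the transmitted quantum system. Repeat steps 1 and 2 of Lemma 4 with target $\phi$, operators $W_m:A\to\hat AA_2X_0$ and isometries $V_m:X_0B\to\hat BB_2$. We may take $|A_2|\le K|A||\hat A|$. We obtain $\langle z|G|\psi\rangle=f$, together with
$$z^{MX_0\hat AA_2R}\le K\,I^{MX_0}\otimes\Omega\otimes\phi^{\hat AR},\qquad z^{\hat AA_2R}\le\phi^{\hat AR}\otimes\sum_mg_m^{A_2}.$$
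Embed $MX_0$ in $X$, and apply Lemma 2 with $\chi=G\psi$, $w=z$ and $C=\hat AA_2R$. Here $\operatorname{Tr}\Omega\le1+\ln|A_2|$. Monotonicity of $F$ and Uhlmann's theorem then give Bob's decoder, as in step 4 of Lemma 3. ∎
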